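# R Symmetry and Generic Supersymmetry Breaking: An Exact Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We replace the Nelson–Seiberg theorem by a necessary and sufficient condition, valid for any compact symmetry group once the superpotential contains the allowed operators up to a definite finite order. The condition compares two numbers of fields for each pattern of symmetry breaking. We also show that for renormalizable theories the same question is NP-complete, even when the only symmetry imposed is one $U(1)_R$.

## 1 R Symmetry and Supersymmetry Breaking

Work on dynamical supersymmetry breaking is guided by three statements about generic superpotentials. They go back to Nelson and Seiberg [1], and are set out, with higher dimension operators allowed, in the review of Dine and Mason [2]:

1. Without a continuous $R$ symmetry, there is a supersymmetric vacuum.
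2. If a continuous $R$ symmetry is spontaneously broken, so is supersymmetry.
3. If all fields have $R$ charge 0 or 2, supersymmetry is broken when those of charge 2 are in the majority.

The first is the main reason to expect supersymmetry breaking to be metastable [2,3]. All three rest on comparing numbers of equations and unknowns, and together they leave most theories undecided.

An exact criterion has proved elusive. With arbitrary $R$ charges, an excess of charge 2 fields over neutral ones is necessary for breaking [4,5]. It was proposed to be sufficient as well [6], but Sun, Tan and Yang found a counterexample, which also violates the second statement [7]. Sufficient conditions for such exceptions followed [8,9], and then exceptions that escape those conditions [10,11]. A survey of 859 renormalizable models found 19 exceptions to the counting rule [12]. For non-abelian discrete $R$ symmetries, the known necessary and sufficient conditions also differ [13].

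Our main result settles the question in the setting of [2], for any compact symmetry group. The field space can be any smooth affine variety, such as a quantum modified moduli space. Informally:

> A generic theory breaks supersymmetry if and only if it has a continuous $R$ symmetry and the following holds on every closed orbit of the complexified symmetry group. Either the unbroken subgroup leaves $W$ invariant, or, once the Goldstone multiplets are removed, more fields transform like $W$ under that subgroup than are neutral.

Counting fields under an unbroken, possibly discrete, $R$ symmetry is a known way to *construct* supersymmetric vacua [14,15,16]. What we add is a proof that, applied to all closed orbits, this construction finds a vacuum whenever one exists.

Our second result concerns renormalizable theories, the setting of most of [7–12]. There, deciding from the $R$ charges whether a generic model has a supersymmetric vacuum is NP-complete. Unless P = NP, no efficiently computable counting rule covers all such models.

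Section 2 gives an example and fixes definitions. Section 3 states and proves the criterion. Section 4 applies it to the known exceptions, to O'Raifeartaigh models and to models of dynamical breaking. Section 5 treats renormalizable theories, and section 6 concludes.

## 2 Generic Superpotentials: A First Look

### 2.1 An Example

The model of [7] has fields $X,A,P,Q$ with $R$ charges $2,-2,6,-6$. Expectation values for $P$ and $Q$ break $U(1)_R$ to $Z_6$, under which $W$ is still charged. Of the four fields, only $X$ has the same $Z_6$ charge as $W$. So, with operators of every dimension included,

$$W=Xf(PQ)+\text{terms at least quadratic in }X,A. \tag{1}$$

Any zero of $f$ gives a supersymmetric vacuum with $X=A=0$ and broken $U(1)_R$. The second statement of section 1 therefore fails even when all allowed operators are present.

Its usual derivation writes $W$ as a power of a charged field times a function of neutral ratios, and takes that function to be generic. As observed in [8], here it is not. The residual $Z_6$ acts on the ratios and constrains the function at every order. We will see that a residual symmetry of this kind is the only obstruction that survives at high order.

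### 2.2 Fields, Symmetries and the Meaning of "Generic"

The chiral fields take values in a smooth, connected affine variety $\mathcal M$, usually $\mathbb C^n$. A compact symmetry group, not necessarily connected, acts on them. We work with its complexification $G$, a reductive group acting algebraically on $\mathcal M$.

Given a character $\psi:G\to\mathbb C^*$, a function has *weight* $\psi$ if $f(gx)=\psi(g)f(x)$. The superpotential is a regular (polynomial) function of a fixed weight $\chi$. There is a *continuous $R$ symmetry* if $d\chi\neq0$ on the Lie algebra $\mathfrak g$. For $\xi\in\mathfrak g$,

$$dW_x(\xi x)=d\chi(\xi)\,W(x). \tag{2}$$

A *supersymmetric vacuum* is a point of $\mathcal M$ where $dW=0$. As is customary in this subject, we say that supersymmetry is *broken* if there is none, which does not exclude runaway behavior.

By Hilbert's finiteness theorem, the invariant functions are polynomials in finitely many invariants $u_i$. Similarly, there are finitely many functions $s_a$ of weight $\chi$ such that every allowed superpotential has the form [17]

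$$W=\sum_a s_aF_a(u), \tag{3}$$

with polynomial $F_a$.

Let $\mathcal L$ be a finite dimensional vector space of allowed superpotentials. We call $\mathcal L$ **complete** if it contains all $s_a$ and $s_au_i$ and, when $d\chi=0$, also all $s_au_iu_j$. The space of all allowed terms of degree at most $d$ is complete for every sufficiently large $d$. An explicit bound for $U(1)_R$ is given in section 4.1.

A property holds for **generic** $W\in\mathcal L$ if it holds outside a proper algebraic subset of $\mathcal L$.

### 2.3 Aside: When Can One Count Equations?

Having no more equations than unknowns does not guarantee a solution. We will use the following form of a standard transversality argument.

**Lemma 1.** *Let $Z\subset\mathcal M$ be a smooth, connected, locally closed subvariety. Suppose that $E_y=\{dW_y:W\in\mathcal L\}\subset T_y^*\mathcal M$ has the same dimension $e$ for all $y\in Z$. Suppose that some $W\in\mathcal L$ has a vacuum $y\in Z$ at which the Hessian, as a map $T_yZ\to T_y^*\mathcal M$, has rank $e$. Then generic $W$ has vacua on $Z$, forming a smooth variety of dimension $\dim Z-e$. If there is no such pair $(y,W)$, and in particular if $e>\dim Z$, generic $W$ has no vacuum on $Z$.*

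*Proof.* The $E_y$ form a vector bundle. In a local frame, $dW_y$ has components $\sigma(y,W)\in\mathbb C^e$, and $\sigma(y,\cdot)$ is linear and onto. Hence

$$\mathcal J=\{(y,W)\in Z\times\mathcal L:\ dW_y=0\}$$

is a vector bundle over $Z$. It is smooth and irreducible, of dimension $\dim Z+\dim\mathcal L-e$.

Its tangent vectors are the pairs $(v,\delta W)$ with $\partial_v\sigma+\sigma(y,\delta W)=0$, where $\partial_v\sigma$ is the Hessian applied to $v$. So the projection $\mathcal J\to\mathcal L$ is a submersion exactly where the Hessian has rank $e$.

If it is a submersion somewhere, its image contains a nonempty Zariski open set, and by generic smoothness the generic fiber is smooth of dimension $\dim Z-e$. Otherwise its image lies in a proper algebraic subset. ∎

## 3 The Criterion

### 3.1 Closed Orbits and Their Light Fields

The vacua of $W$ form a closed, $G$-invariant set, as do the vacua with $W=0$. Any nonempty closed invariant set contains a closed orbit, for instance an orbit of least dimension. So it is enough to look for vacua on closed orbits.

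For $\mathcal M=\mathbb C^n$ with canonical kinetic terms, a closed orbit has a point of least norm, where all $D$ terms vanish [18]. Our results therefore also apply when non-$R$ symmetries are gauged, provided there are no Fayet–Iliopoulos terms.

Let $x$ have a closed orbit, and let $H\subset G$ be its stabilizer, which is reductive. The fields that remain after removing the Goldstone multiplets form the representation

$$\mathcal N_x=T_x\mathcal M/T_x(Gx)$$

of $H$. Define

$$\begin{aligned}n_0(x)&=\dim\{v\in\mathcal N_x:\ hv=v\ \text{ for all }h\in H\},\\ n_W(x)&=\dim\{v\in\mathcal N_x:\ hv=\chi(h)v\ \text{ for all }h\in H\}.\end{aligned}\tag{4}$$

Call the closed orbit **protected** if

$$\chi|_H\neq1\qquad\text{and}\qquad n_W(x)\le n_0(x). \tag{5}$$

This condition involves only the fields and symmetries, and none of the couplings.

**Theorem 1.** *Let $\mathcal L$ be complete and let $W\in\mathcal L$ be generic.*

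*(i) There is a supersymmetric vacuum with $W=0$ if and only if there is a protected orbit. Every closed orbit of such vacua is protected.*

*(ii) If there is a continuous $R$ symmetry, supersymmetry is broken if and only if there is no protected orbit.*

*(iii) If there is no continuous $R$ symmetry, there is a supersymmetric vacuum.*

Part (iii) is a rigorous form of the first statement of section 1. Part (ii) corrects the second and contains the third.

The proof uses Luna's slice theorem and the finiteness of his stratification [19,17]; see [20] for their use in supersymmetric gauge theories. We need the following consequences. Through each point $x$ with closed orbit there passes a smooth, locally closed, $H$-invariant subvariety $\mathcal S$. Let $Z$ be the connected component through $x$ of the $H$-fixed points of $\mathcal S$. Then:

- **(L1)** Every $y\in Z$ has a closed orbit and stabilizer $H$. Moreover $T_y\mathcal M=T_y(Gy)\oplus T_y\mathcal S$, and $T_y\mathcal S\cong\mathcal N_x$ as representations of $H$.
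- **(L2)** $Z$ is smooth, and $T_xZ$ is the $H$-fixed part of $T_x\mathcal S$. Thus $\dim Z=n_0(x)$.
- **(L3)** One can choose finitely many such $Z$ so that every closed orbit meets one of them.

### 3.2 Counting the F Terms

We first show that, on a closed orbit, every $F$ term permitted by the unbroken symmetry arises from some operator invariant under the full symmetry.

**Lemma 2.** *Let $y$ have a closed orbit and stabilizer $H$, and let $\psi$ be a character of $G$.*

*(a) Let $\ell$ be a linear form on $\mathcal N_y$ with $\ell(hv)=\psi(h)\ell(v)$ for $h\in H$. Then there is a regular function $f$ of weight $\psi$ which vanishes on $Gy$ and has $df_y=\ell$.*

*(b) If $\psi|_H=1$, there is a regular function of weight $\psi$ with $f(y)=1$.*

*Proof.* Since $G$ is reductive, a surjection of rational $G$-modules remains surjective on the vectors of weight $\psi$.

For (a), let $\mathcal I$ be the ideal of the closed orbit $Gy\cong G/H$. The orbit and $\mathcal M$ are smooth and affine, so $f\mapsto df$ maps $\mathcal I$ onto the sections of the conormal bundle of the orbit. The formula

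$$\omega_{gy}(g_*v)=\psi(g)\ell(v)$$

defines such a section, of weight $\psi$. It is well defined by the assumption on $\ell$. Take $f\in\mathcal I$ to be a preimage of weight $\psi$.

For (b), apply the same reasoning to the restriction of functions from $\mathcal M$ to $Gy$, and to the function $gy\mapsto\psi(g)$. ∎

We can now compute the number $e$ of independent $F$ term equations at a point $y\in Z$. Replacing each $F_a$ in eq. (3) by its first order Taylor polynomial at $u(y)$ changes neither $W(y)$ nor $dW_y$. A complete $\mathcal L$ therefore realizes every pair $(W(y),dW_y)$ that any allowed superpotential does. Differentiating the transformation law of $W$ also gives

$$dW_y(hv)=\chi(h)\,dW_y(v),\qquad h\in H. \tag{6}$$

Suppose first that $\chi|_H\ne1$. Then $W(y)=\chi(h)W(y)$ forces $W(y)=0$, and by eq. (2), $dW_y$ is a linear form on $\mathcal N_y$. By complete reducibility, the forms obeying eq. (6) make up a space of dimension $n_W$. Lemma 2(a) shows that all of them occur.

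Suppose next that $\chi|_H=1$. The restriction of $dW_y$ to $T_y\mathcal S$ is then $H$-invariant, and has $n_0$ components. By Lemma 2, these components and $W(y)$ are $n_0+1$ independent linear functions on $\mathcal L$. The remaining components of $dW_y$ are given by eq. (2). They vanish if $d\chi=0$, and otherwise they vanish exactly when $W(y)$ does.

So $e$ is constant on $Z$, with

$$e=\begin{cases}n_W&\text{if }\chi|_H\neq1,\\ n_0+1&\text{if }\chi|_H=1,\ d\chi\neq0,\\ n_0&\text{if }\chi|_H=1,\ d\chi=0.\end{cases}\tag{7}$$

The last two lines are the counts of Nelson and Seiberg. The first can apply even when the continuous $R$ symmetry is broken.

### 3.3 Proof of the Theorem

**Unprotected orbits carry no vacua with $W=0$.** Take one of the finitely many $Z$ of (L3). By (L1), its orbits are all protected or all unprotected. Suppose they are unprotected.

If $\chi|_H\ne1$, then $e=n_W>n_0=\dim Z$, and by Lemma 1 generic $W$ has no vacuum on $Z$.

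If $\chi|_H=1$, the conditions $W(y)=0$ and $dW_y=0$ are $n_0+1$ independent linear conditions on $W$ for each $y\in Z$. The pairs $(y,W)$ satisfying them form a variety of dimension $\dim\mathcal L-1$, whose projection misses generic $W$.

Thus, for generic $W$, every closed orbit of vacua with $W=0$ is protected. If there is any vacuum with $W=0$, there is such a closed orbit.

**A protected orbit implies a vacuum.** Let $x$ lie on a protected orbit. Apply Lemma 2(a) with $\psi=1$. Since invariants are polynomials in the $u_i$, there are linear combinations $Y_1,\dots,Y_{n_0}$ of the $u_i-u_i(x)$ whose differentials restrict to a basis of $T_x^*Z$.

All the $s_a$ vanish at $x$, so by eq. (3) their differentials span $E_x$. Choose linear combinations $X_1,\dots,X_{n_W}$ of the $s_a$ whose differentials form a basis of $E_x$. Because $n_W\le n_0$, we may form

$$W_*=\sum_{i=1}^{n_W}X_iY_i\in\mathcal L. \tag{8}$$

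Both factors vanish at $x$, so $x$ is a vacuum of $W_*$. By eq. (6), each $dX_i$ vanishes on $H$-fixed vectors, and hence on $T_xZ$. The Hessian on $T_xZ$ is therefore

$$v\mapsto\sum_{i=1}^{n_W}dY_i(v)\,dX_i,$$

which has rank $n_W=e$. By Lemma 1, generic $W$ has vacua on $Z$, forming a smooth family of dimension $n_0-n_W$. They have $W=0$ because $\chi|_H\neq1$.

This proves (i). If $d\chi\ne0$, eq. (2) shows that every vacuum has $W=0$, and (ii) follows.

**Without a continuous $R$ symmetry there is always a vacuum.** If the only allowed superpotential is zero, there is nothing to prove. Otherwise take $s_1\neq0$.

Since $d\chi=0$ and $G$ has finitely many components, $\chi^k=1$ for some $k\ge1$. The invariant $s_1^k$ is nonzero on some orbit, hence on its closure, and hence at some point $x$ with closed orbit. From $s_1(x)\ne0$ we get $\chi|_H=1$, so $e=n_0$.

Choose the $Y_i$ as before, and set

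$$W_*=s_1\sum_{i=1}^{n_0}Y_i^2\in\mathcal L .$$

This has a vacuum at $x$, where its Hessian on $T_xZ$ has rank $n_0$. Lemma 1 gives (iii). ∎

## 4 Applications

Throughout this section, $\mathcal L$ is complete and $W$ is generic.

### 4.1 A Single $U(1)_R$: The Known Exceptions

Take $\mathcal M=\mathbb C^n$ and $G=\mathbb C^*$. Normalize the charges $r_i$ to be integers, with $W$ of charge $w>0$. Let $\nu(r)$ be the number of fields of charge $r$, and $\nu_g(r)$ the number with charge congruent to $r$ modulo $g$. Let $\rho=\max(w,|r_1|,\dots,|r_n|)$.

**Corollary 1.** *The generic superpotential containing all allowed terms up to degree $d\geq4\rho$ has a supersymmetric vacuum if and only if one of the following holds:*

*(a) $\nu(w)\le\nu(0)$.*

*(b) Some integer $g\geq 2$, not dividing $w$, divides at least one positive and at least one negative charge, and satisfies $\nu_g(w)<\nu_g(0)$.*

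*Proof.* We first check completeness. Consider a list of integers in $[-\rho,\rho]$ with zero sum and no proper nonempty sublist of zero sum. Unless it is a single zero, order it so that a positive entry comes next whenever the running sum is $\le0$, and a negative entry otherwise. The partial sums are distinct and lie in $(-\rho,\rho]$, so the list has at most $2\rho$ entries.

The $u_i$ can therefore be taken to have degree at most $2\rho$. The $s_a$ can be taken to be the monomials of charge $w$ with no neutral factor. Appending $-w$ to the list of their charges shows that they have degree below $2\rho$. So $d\ge4\rho$ suffices.

There are two kinds of closed orbit. The first is a fixed point, where $n_0=\nu(0)$ and $n_W=\nu(w)$. This gives (a).

On the second kind, fields with charges of both signs are nonzero. Here $H=Z_g$, with $g$ the greatest common divisor of the charges of the nonzero fields. The single Goldstone multiplet is neutral under $H$. For $g\nmid w$ we thus have $n_0=\nu_g(0)-1$ and $n_W=\nu_g(w)$, so a protected orbit implies (b).

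Conversely, given $g$ as in (b), turn on all fields whose charges are divisible by $g$. The orbit is closed, and its stabilizer is $Z_{g'}$ with $g\mid g'$. Then $g'\nmid w$, $\nu_{g'}(0)=\nu_g(0)$ and $\nu_{g'}(w)\le\nu_g(w)$, so the orbit is protected. ∎

Condition (a) alone is the rule of [6]. Condition (b) is what it omits. For positive charges, related counts occur in the quasismoothness criterion for weighted hypersurfaces [21].

The table applies the corollary to models from the literature, all of which fail (a). In the broken cases, every admissible $g$ is listed.

| Charges | $w$ | $g$ | $\nu_g(0)$ | $\nu_g(w)$ | Supersymmetry for $d\ge4\rho$ |
|---|---|---|---|---|---|
| $2,-2,6,-6$ [7] | 2 | 6 | 2 | 1 | unbroken |
| $2,-2,4,-4$ [12] | 2 | 4 | 2 | 2 | broken |
| $2,-2,4,-4,8$ [12] | 2 | 4 | 3 | 2 | unbroken |
| $3,1,2,-2,4$ [12] | 3 | 2 | 3 | 2 | unbroken |
| $15,4,-4,7,13,11,8,2,1$ [10] | 15 | 2; 4 | 4; 3 | 5; 3 | broken |

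The third and fourth rows are the two models in the survey [12] that escape the sufficient condition of [9]. A residual discrete symmetry explains both.

The last row is different. Its renormalizable superpotential has supersymmetric vacua [10], but the corollary shows that higher dimension operators remove all of them. The known exceptions therefore fall into two classes: those enforced by symmetry, and those that depend on truncating $W$.

### 4.2 O'Raifeartaigh Models

Suppose the fields consist of $k\ge1$ fields $X_i$ of weight $\chi$, together with a representation $V$ that admits a nondegenerate mass term. This class includes the original O'Raifeartaigh model and Shih's model [22].

For any $H$ with $\chi|_H\ne1$, the mass term pairs the $H$-neutral part of $V$ nondegenerately with the part transforming as $\chi$. These cancel in $n_W-n_0$, leaving

$$n_W-n_0=k+\gamma_0-\gamma_W. \tag{9}$$

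Here $\gamma_0$ and $\gamma_W$ count the broken generators, in $\mathfrak g/\mathfrak h$, that are neutral under $H$ and that transform as $\chi$.

If $G$ is abelian, $\gamma_W=0$ and no orbit is protected. So *every such model with abelian symmetries, including a continuous $R$ symmetry, generically breaks supersymmetry to all orders.*

For non-abelian $G$ this can fail. Take $SO(3)\times SO(3)\times U(1)_R$ with $w=1$. Let $X$ be a singlet of charge 1. Let $P,Q$ be triplets of the first $SO(3)$, with charges $2,-1$, and let $P',Q'$ be similar triplets of the second. The mass terms $P\cdot Q$ and $P'\cdot Q'$ are allowed.

Consider the point $X=0$, $P=P'=(1,0,0)$, $Q=Q'=(0,1,0)$. Its orbit is the closed set

$$X=P\cdot Q=P'\cdot Q'=0,\qquad Q^2=Q'^2,\qquad P^2(Q^2)^2=P'^2(Q'^2)^2=1 .$$

Its stabilizer is $Z_2$, generated by the $R$ transformation $-1$ combined with $\mathrm{diag}(1,-1,-1)$ in each $SO(3)$. Under this element $W$ is odd. Six fields are even and seven are odd, while $\gamma_0=3$ and $\gamma_W=4$. Thus $n_0=n_W=3$, and the orbit is protected.

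With only $U(1)_R$ imposed, these fields generically break supersymmetry. Imposing $SO(3)\times SO(3)$ as well makes a supersymmetric vacuum generic.

### 4.3 Dynamical Models: ISS and the Quantum Moduli Space

The magnetic theory of Intriligator, Seiberg and Shih [3] has an $N_f\times N_f$ matrix $\Phi$ of $R$ charge 2, and $R$-neutral quarks $\phi,\tilde\phi$ with $N<N_f$ colors. Impose $SU(N)\times U(1)_B\times U(1)_R$, together with *any* closed subgroup of the vector-like flavor symmetry.

Closed orbits have $\Phi=0$, so $H$ contains the $R$ symmetry. Then $n_W=\dim\mathcal A$, where $\mathcal A$ is the space of flavor matrices fixed by the non-$R$ part of $H$.

Every invariant is a polynomial in the entries of the flavor matrix $\phi\tilde\phi$. The invariants $Y_i$ of section 3.3 are local coordinates on $Z$, so the map $\phi\tilde\phi:Z\to\mathcal A$ is an immersion at $x$. Its image consists of matrices of rank at most $N$. These form a proper subvariety of $\mathcal A$, because $\mathcal A$ contains the identity. Hence $n_0<n_W$.

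Breaking by the rank condition therefore survives generic $R$-symmetric operators of arbitrarily high dimension, whatever flavor symmetry they respect. The supersymmetric vacua of massive QCD evade this result because $U(1)_R$ is anomalous.

The models of [23] illustrate the use of a curved field space. There, six $R$-neutral mesons obey $M\cdot M=\Lambda^4$, and six singlets $S$ have $R$ charge 2. Impose $U(1)_R$ and any closed subgroup of $SO(6)$.

Closed orbits have $S=0$. As a representation of the unbroken flavor group, the space of singlets is the tangent space of the quadric plus the invariant direction $M$. So $n_W\ge n_0+1$, and supersymmetry is again broken to all orders.

### 4.4 Discrete R Symmetries and Metastability

If $G$ is finite, Theorem 1(iii) guarantees a supersymmetric vacuum, so any state with broken supersymmetry is at best metastable. Part (i) says when there is a vacuum with $W=0$. This is also the condition for a supersymmetric Minkowski vacuum in supergravity, for any Kähler potential.

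**Corollary 2.** *Let a finite group $G$ act linearly on $\mathbb C^n$. Generic $W$ has a vacuum with $W=0$ if and only if, under some subgroup $H$ with $\chi|_H\neq1$, at least as many fields are neutral as transform like $W$.*

*Proof.* All orbits are closed and there are no Goldstone multiplets, so a protected orbit supplies such an $H$. Conversely, given $H$, let $H'\supset H$ be the stabilizer of a generic $H$-fixed point. Passing to $H'$ preserves the space of neutral fields and cannot enlarge the space transforming like $W$. The orbit is therefore protected. ∎

The case $H=G$ is the sufficient condition of [13,14,15]. For the models of section 4.2 with any finite symmetry group, eq. (9) gives $n_W-n_0=k>0$. These theories always have supersymmetric vacua, and every one of them has $W\ne0$.

## 5 Renormalizable Theories

The allowed terms of degree at most three need not form a complete space, and the last row of the table shows that this matters. We now take $G=\mathbb C^*$ and keep only those terms.

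### 5.1 A Test for a Given Set of Expectation Values

Write $W=\sum_a c_a\phi^a$, summed over any fixed finite set of monomials of charge $w$. Let $I$ be a set of fields. For $j\notin I$, let $\mathcal B_j$ be the set of exponent vectors $b$, supported in $I$, for which $\phi_j\phi^b$ occurs in $W$.

**Lemma 3.** *Generic $W$ has a vacuum whose nonzero fields are exactly those in $I$ if and only if both of the following hold:*

*(a) No term of $W$ involves only fields in $I$.*

*(b) From each nonempty $\mathcal B_j$ one can choose two elements $b_j,b_j'$ so that the vectors $b_j-b_j'$ are linearly independent.*

This is known in substance. Condition (a) is the term-by-term vanishing of [24], and the full test is a form of the quasismoothness criterion for toric hypersurfaces [25]. We give a short proof.

*Proof.* Let $Z$ be the torus on which exactly the fields in $I$ are nonzero. If (a) fails, write $W|_Z=\phi^{a}(c_{a}+h)$, with $h$ independent of $c_a$. At a vacuum $W=0$ and $dW=0$, so $-c_a$ is one of the finitely many critical values of $h$. This is not generic.

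If (a) holds, the only $F$ terms not identically zero on $Z$ are $\sum_{b\in\mathcal B_j}c_{j,b}\phi^b$. They involve disjoint sets of couplings, so $e$ is the number of nonempty $\mathcal B_j$.

In applying Lemma 1, we may rescale fields so that the vacuum has $\phi_i=1$ for $i\in I$. Row $j$ of the Hessian is then $\sum_bc_{j,b}\,b$, subject to $\sum_bc_{j,b}=0$. This is an arbitrary vector in the span of the differences of elements of $\mathcal B_j$. Minors are multilinear in the rows, so the rank can equal $e$ exactly when (b) holds. ∎

### 5.2 Why There Is No Counting Rule

Lemma 3 leaves a search over the sets $I$. We now show that this search is as hard as Boolean satisfiability. Computational hardness is known for tuning the cosmological constant [26], and undecidability for specially constructed superpotentials [27]. Here the couplings are generic, and the input is just a list of charges.

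**Theorem 2.** *Given integers $r_1,\dots,r_n$ and $w>0$, it is NP-complete to decide whether the generic renormalizable superpotential of charge $w$ has a supersymmetric vacuum. This remains true if $w$ and all $|r_i|$ are at most $4n$ and the superpotential fixes the $R$ charges uniquely.*

The uniqueness requirement is the one adopted in [12].

*Proof.* The set $I$ and the pairs $b_j,b'_j$ of Lemma 3 can be checked in polynomial time, so the problem is in NP.

For hardness we reduce from 3-SAT, which is NP-complete [28]. Take a formula with clauses $k=1,\dots,m$. Label its $3m$ occurrences of literals by $\alpha$, and let $k(\alpha)$ be the clause containing $\alpha$. Two occurrences *conflict* if one is the negation of the other. The formula is satisfiable exactly when one can select an occurrence from each clause with no two in conflict.

**The fields.** Introduce *matter* fields with charges

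$$r(P_k)=p_k,\qquad r(Q_k)=-p_k,\qquad r(A_\alpha)=a_\alpha,\qquad r(B_\alpha)=p_{k(\alpha)}-a_\alpha .$$

Introduce also *multipliers* $X_1,\dots,X_m$ and $C_1,\dots,C_m$, and a multiplier $E_{\alpha\beta}$ for each conflicting pair, with charges

$$r(X_i)=w,\qquad r(C_k)=w-p_k,\qquad r(E_{\alpha\beta})=w-a_\alpha-a_\beta .$$

A multiplier couples to products of matter fields whose charge equals its *target*, which is $0$, $p_k$ or $a_\alpha+a_\beta$ respectively.

Treat the $p_k$ and $a_\alpha$ first as indeterminates, and consider products of at most two matter fields. If the charge of such a product is independent of the $a$'s, it is some $A_\alpha B_\alpha$ or contains only $P$'s and $Q$'s. If its dependence on the $a$'s is $a_\alpha+a_\beta$, it is $A_\alpha A_\beta$. So the products matching the targets are exactly:

- for target $0$: $1$ and the $P_kQ_k$;
- for target $p_k$: $P_k$ and the $A_\alpha B_\alpha$ with $k(\alpha)=k$;
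- for target $a_\alpha+a_\beta$: $A_\alpha A_\beta$.

**The charges.** Every other difference between the charge of such a product and a target is a nonzero linear form in the $p$'s and $a$'s. There are $D=O(m^4)$ of these forms.

Set $p_1=1$, and choose the remaining variables one at a time from $\{1,\dots,D+1\}$. Each form forbids at most one value of the last variable appearing in it, and forms involving only $p_1$ are already nonzero. So all the forms can be kept nonzero, and the list above remains exact.

Let $K=O(m^4)$ be the largest absolute value of a matter charge or a target, and set $w=12K$. Add one *spectator* field $U_j$ of each integer charge $j$ with $4K\le j\le8K$. Then $n>4K$, and all charges are at most $13K<4n$ in magnitude. The construction takes polynomial time.

**The superpotential.** Consider a monomial of degree at most three and charge $12K$. Multipliers have charge at least $11K$. If the monomial contains one, it cannot contain a second multiplier or a spectator, since its charge would then be at least $11K+4K-K>12K$. If it contains no multiplier, it needs at least two spectators, since $8K+2K<12K$.

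The general renormalizable superpotential is therefore

$$\begin{aligned}W={}&\sum_iX_i\Big(f_i+\sum_kh_{ik}P_kQ_k\Big)+\sum_kC_k\Big(\mu_kP_k+\sum_{k(\alpha)=k}\lambda_\alpha A_\alpha B_\alpha\Big)\\&+\sum_{\text{conflicts}}\kappa_{\alpha\beta}E_{\alpha\beta}A_\alpha A_\beta+W_U,\end{aligned}\tag{10}$$

where $W_U$ is at least quadratic in the spectators and contains no multipliers. For generic couplings, $h$ is invertible, and all $\mu_k$, $\lambda_\alpha$, $\kappa_{\alpha\beta}$ and $(h^{-1}f)_k$ are nonzero.

**A vacuum gives a satisfying assignment.** The $X$ equations give $P_kQ_k=-(h^{-1}f)_k$, so every $P_k\ne0$. The $C_k$ equation then forces $A_\alpha\ne0$ for some $\alpha$ in clause $k$. The $E$ equations ensure that no two of these occurrences conflict.

**A satisfying assignment gives a vacuum.** Select one true occurrence in each clause. For the selected $\alpha$ and for all $k$, set

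$$P_k=1,\qquad Q_k=-(h^{-1}f)_k,\qquad A_\alpha=1,\qquad B_\alpha=-\mu_{k(\alpha)}/\lambda_\alpha ,$$

with all other fields zero. The $F$ terms of the multipliers vanish by construction. Every term in any other $F$ term contains a multiplier or a spectator, and so vanishes too.

**The $R$ charges are unique.** Let $\delta$ be the difference of two charge assignments with the same $w$, so that every term of $W$ has $\delta=0$. For $4K<j\le8K$, the terms $U_jU_{w-j}$ and $P_1U_{j-1}U_{w-j}$ give

$$\delta(U_j)-\delta(U_{j-1})=\delta(P_1).$$

The terms $U_{4K}^3$ and $U_{4K}U_{8K}$ give $\delta(U_{4K})=\delta(U_{8K})=0$. Hence $\delta(P_1)=0$, and $\delta$ vanishes on all spectators.

A matter field of charge $r$ couples to $U_{6K}U_{6K-r}$, so $\delta$ vanishes on it. By eq. (10), $\delta$ then vanishes on the multipliers as well. ∎

## 6 Conclusions: Symmetry, Genericity and Model Building

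Once enough higher dimension operators are admitted, generic supersymmetry breaking is decided by representation theory. It occurs exactly when there is a continuous $R$ symmetry and no protected orbit. The original argument of Nelson and Seiberg omits the orbits on which the continuous $R$ symmetry is broken but a discrete remnant still acts on $W$.

Restricting to renormalizable terms makes the problem harder. For $n$ fields with charges of size at most $4n$, Corollary 1 decides the all-orders question in $O(n^2)$ arithmetic operations. For the same charges, the renormalizable question is NP-complete.

These results concern the existence of solutions to the $F$ term equations. Non-perturbative effects must already be included in $W$ or in $\mathcal M$, and a vacuum whose existence is guaranteed may lie at field values near or beyond the cutoff. Whether a theory without supersymmetric vacua has a stable minimum, and how long a metastable state lives, depend on the Kähler potential and require a separate analysis.
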